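\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ov}{ov}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds in the BCMRT]{Sharp thresholds for inference in balanced community modulated recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

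\begin{abstract}
We determine when clustering and testing are possible in the balanced community modulated recursive tree of Ben-Hamou and Velona, in which each node attaches across communities with probability $q$. When time labels are observed, the communities can be recovered better than by chance if and only if $q<q_c=(1-\sin(\pi/8))/2\approx0.3087$. Moreover, a linear-time algorithm that does not know $q$ comes arbitrarily close to the optimal accuracy. Clustering was previously known for $q\le1/50$, in exponential time, and $1/4$ had been suggested as the threshold. We also find the optimal separation rate for testing at every $q$. When time labels are hidden, we prove that the laws of the tree for different $q\in(0,1/2]$ are mutually contiguous, so that $q$ cannot be estimated consistently, and that clustering is impossible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
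The following model was introduced by Ben-Hamou and Velona~\cite{BV}, as a balanced variant of the community modulated recursive tree (CMRT) of Bhamidi, Fan, Fraiman and Nobel~\cite{BFFN}.

\begin{definition}[BCMRT$(q)$]
At each time $i=1,\dots,n$, two nodes with time label $i$ are born, one of type $A$ and one of type $B$. The first two are joined by the root edge. Every later node, independently of the others, selects the opposite type with probability $q$ and its own type otherwise. Its parent is then drawn uniformly among the strictly older nodes of the selected type.
\end{definition}

We take $q\in[0,1/2]$. The types are never observed. The tree is \emph{time-labelled} if the time labels are observed, \emph{rooted unlabelled} if only the root edge is marked, and \emph{unrooted unlabelled} if nothing is marked.

Two tasks are considered. In \emph{clustering}, one guesses the types. If a fraction $\alpha$ of the guesses is right, the \emph{overlap} is $\ov=|2\alpha-1|$. In \emph{testing}, one decides between two values of the parameter, and the optimal risk is
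\[
\bR^\star_{q_0,q_1}=\inf_\varphi\tfrac12\big(\P_{q_0}(\varphi=1)+\P_{q_1}(\varphi=0)\big)=\tfrac12\big(1-\dtv(q_0,q_1)\big),
\]
where $\dtv(q_0,q_1)$ is the total variation distance between the two laws of the observation.

\subsection{Main results}
Our main result, Theorem~\ref{thm:cluster}, settles clustering in the time-labelled setting. It was shown in~\cite[Theorem~5]{BV} that exhaustive search achieves a positive overlap for $q\le1/50$. We identify the best asymptotic overlap $\Psi(q)$ for every $q$, and prove that it is positive if and only if
\[
q<q_c=\frac{1-\sin(\pi/8)}2=\frac12-\frac{\sqrt{2-\sqrt2}}4=0.30865\ldots
\]
In particular, the threshold is not the value $1/4$ put forward in~\cite{BV}. For every $\eta>0$, we reach overlap $\Psi(q)-\eta$ in $O_\eta(n)$ operations, without knowing $q$.

In Section~\ref{sec:test}, still with time labels, we test $q$ against a sequence $q_n\to q$. Theorem~\ref{thm:test} states that the risk tends to $0$ if $|q_n-q|\gg\delta_n(q)$ and to $1/2$ if $|q_n-q|\ll\delta_n(q)$, where
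\begin{equation}\label{eq:rates}
\begin{array}{c|ccccc}
 & q=0 & 0<q<q_c & q=q_c & q_c<q<1/2 & q=1/2\\ \hline
\rule{0pt}{2.6ex}\delta_n(q) & n^{-1} & n^{-1/2} & (\log n)^{-2} & (\log n)^{-1/2} & (\log n)^{-1/4}
\end{array}
\end{equation}
The tests for the last two columns are those of~\cite{BV}. The only lower bound in that paper is $n^{-1/2}$, at $q=1/2$. For $q<q_c$, we also estimate $q$ with error of order $n^{-1/2}$, in place of $(\log n)^{-1/2}$.

Section~\ref{sec:unlab} deals with unlabelled trees, for which the risk is bounded away from $1/2$ by~\cite[Theorems~7 and~11]{BV}. Theorem~\ref{thm:unlab} shows that it is also bounded away from $0$ whenever $q_0,q_1>0$. In fact the two laws are mutually contiguous. The same proof rules out clustering for every $q>0$.

Together, these results answer Questions 1, 2 and 3 of~\cite[Section~1.3]{BV}, and Question~5 for positive parameters.

\subsection{Open questions}
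\begin{enumerate}
\item What is the limiting risk when $|q_n-q|$ is of the order of $\delta_n(q)$? We compute it only at $q=1/2$.
\item Which of these results have counterparts in the CMRT? All our arguments use the arrival of the nodes in pairs.
\end{enumerate}

\subsection{Related work}
To our knowledge, the bounds of~\cite{BV} have not been improved before. Community recovery in other growing networks is studied in~\cite{HS,WX}.

Our starting point is that merging the two nodes of each pair turns the model into a synchronization problem on the uniform attachment graph with two edges per vertex. The percolation threshold of this graph, found by Bollob\'as and Riordan~\cite{BR}, equals $(1-2q_c)^2$. Once this reduction is made, the impossibility of clustering for $q\ge q_c$ can also be deduced from the information-percolation bounds of Abbe and Boix-Adser\`a~\cite{AB} and of Polyanskiy and Wu~\cite{PW2}. Our testing lower bounds use the channel comparison behind~\cite{PW2}. The function $\chi(p)$ below is the limiting susceptibility computed in~\cite{BBHR}, and the critical window of related growing graphs is studied in~\cite{JMM}.

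Several ideas come from broadcasting on trees and from the stochastic block model. The second moment analysis of majority votes goes back to Kesten and Stigum~\cite{KS}. Mossel, Neeman and Sly used cycles for testing~\cite{MNS1}, and refined a rough clustering by belief propagation~\cite{MNS2}. Lemma~\ref{lem:robust} adapts to our multitype tree the degradation argument of Yu and Polyanskiy~\cite{YP}, which builds on the stringy tree lemma of~\cite{EKPS}.

\section{The graph of pairs}\label{sec:graph}

We write $\theta=1-2q$, $\theta_c=\sin(\pi/8)$ and $p_c=\theta_c^2=(2-\sqrt2)/4$. Thus $p_c$ is the smaller root of $8p(1-p)=1$. A \emph{sign} is a variable with values in $\{\pm1\}$, and we identify the types $A,B$ with $+1,-1$. The positive constants $c,C$ may change from line to line.

For each $i$, toss a coin to name the two nodes with label $i$ as $(i,+)$ and $(i,-)$, and let $\sigma_i$ be the type of $(i,+)$. For $i\ge2$, let $(U_e,b)$ be the parent of $e=(i,a)$, and put $Y_e=ab$. We regard $e$ as an edge between $i$ and $U_e$, \emph{owned} by $i$. This defines a multigraph $G_n$ on $[n]=\{1,\dots,n\}$, and
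\begin{equation}\label{eq:sync}
Y_e=\sigma_i\,\sigma_{U_e}\,\xi_e .
\end{equation}
Here the $\sigma_i$ are uniform signs, $U_e$ is uniform on $[i-1]$, the $\xi_e$ are signs of mean $\theta$, and all these variables are independent. Observing the time-labelled tree is equivalent to observing $(U,Y)$. We speak of \emph{nodes} of the BCMRT and of \emph{vertices} of $G_n$.

\subsection{Paths and cycles}
A potential subgraph $\gamma$ is specified by a set of edges $e$ and the values of their endpoints $U_e$. Its \emph{weight} is $w_p(\gamma)=p^{|\gamma|}\P(\gamma\subset G_n)$, where $|\gamma|$ is its number of edges. Thus each edge owned by $i$ contributes a factor $p/(i-1)$. Paths are self-avoiding and oriented, and a double edge is a cycle.

Let $X_N(i)$ be the total weight of the paths in $[N]$ that start at $i$, the trivial path included, and let $\chi_N=N^{-1}\sum_{i\le N}X_N(i)$. For $0<p\le p_c$, set
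\[
b(p)=\sqrt{1-8p(1-p)},\qquad \chi(p)=\frac{1-4p-b(p)}{4p^2}\in[1,2+2\sqrt2].
\]
The number $\chi(p)$ is the smaller root of $R_p(y)=1-(1-4p)y+2p^2y^2$.

\begin{lemma}\label{lem:paths}
Let $0<p\le p_c$ and $n\ge2$.
\begin{enumerate}
\item[(i)] We have $\chi_N\le\chi(p)<5$ and $X_N(i)\le C\sqrt{N/i}$.
\item[(ii)] The cycles with largest vertex $N+1$ have total weight $p^2\chi_N/N$. Hence the cycles in $[n]$ have total weight $O(\log n)$.
\item[(iii)] The paths in $[n]$ from $i$ to $j\ne i$ have total weight at most $C\log n/\sqrt{ij}$. For $j=i$, the same bound holds for the cycles through $i$.
\item[(iv)] For $a_n=c/\log^2n$ with $c$ small enough, the sum over the cycles in $[n]$ satisfies
\[
\sum_\gamma w_{p_c}(\gamma)\big((1+a_n)^{|\gamma|}-1\big)\le1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
A path in $[N+1]$ that contains $N+1$ is trivial, or has $N+1$ as one of its two ends, or uses both edges of $N+1$. Therefore
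\begin{equation}\label{eq:riccati}
(N+1)\chi_{N+1}\le N\chi_N+1+4p\chi_N+2p^2\chi_N^2=(N+1)\chi_N+R_p(\chi_N).
\end{equation}
The only overcount is that the two paths joined at $N+1$ might meet. Since $\chi_1=1$, induction gives $\chi_N\le\chi(p)$. In the same way, $X_i(i)\le3$ and
\[
X_{N+1}(i)\le X_N(i)\Big(1+\frac{2p(1+p\chi_N)}N\Big)\le X_N(i)\Big(1+\frac1{2N}\Big).
\]
This proves (i). Removing the largest vertex of a cycle gives (ii).

For (iii), remove the largest vertex $M$. Each $M>\max(i,j)$ contributes at most $2p^2(M-1)^{-2}X_{M-1}(i)X_{M-1}(j)\le C/(M\sqrt{ij})$. The case $M=\max(i,j)$ contributes at most $C/\sqrt{ij}$, by (i) and (ii).

For (iv), expand $(1+a_n)^{|\gamma|}-1$ over the nonempty sets of vertices of $\gamma$, and cut $\gamma$ at these vertices. By (iii), the sets of size $k$ contribute at most $(Ca_n\log n\sum_{i\le n}1/i)^k\le2^{-k}$.
\end{proof}

\subsection{Neighbourhoods}
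The local limit of $G_n$ is the following branching process $\cT$, the uniform attachment version of the tree of~\cite{BBCS}. A particle has a state $(x,d)$, where $x\in(0,1]$ is its position and $d\in\{1,2\}$. It has two kinds of children:
\begin{itemize}
\item $d$ \emph{older} children, in states $(y,2)$, with independent positions $y$ uniform on $(0,x]$;
\item \emph{younger} children, in states $(y,1)$, at the points of a Poisson process of intensity $2\,dy/y$ on $(x,1]$.
\end{itemize}
The root $o$ has $d=2$ and a uniform position. The process is scale invariant: if the root is uniform on $(0,x]$ and the particles above $x$ are discarded with their descendants, then dividing all positions by $x$ gives a copy of $\cT$.

Give the root a uniform sign $\tau_o$. Give each other particle $v$ a sign $\tau_v$, equal to that of its parent times an independent sign of mean $\theta$. A \emph{vote of quality $r$} at $v$ is $\tau_v$ times an independent sign of mean $r$. Let $\cT_\eps$ be the process in which particles with position at most $\eps$, called \emph{exits}, have no children.

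The finite counterpart of $\cT_\eps$ is a graph $G_{N,n}$. Delete the edges owned by $[N]$. Detach each remaining edge with $U_e\le N$ from $U_e$, and let it end at a leaf of its own, which stands for $U_e$. The exits are these leaves and the isolated vertices $1,\dots,N$.

Suppose that $\hat\sigma\in\{\pm1\}^N$ has been computed from the first $N$ pairs. We call \emph{past} all the variables of these pairs together with $\hat\sigma$, and we call $r=N^{-1}\sum_{j\le N}\sigma_j\hat\sigma_j$ the \emph{signed overlap}. A walk from $i$ to an exit standing for $j$ provides the observable vote
\begin{equation}\label{eq:vote}
\hat\sigma_j\prod_eY_e=\Big(\sigma_i\prod_e\xi_e\Big)\,\sigma_j\hat\sigma_j ,
\end{equation}
where the products run along the walk. Given the past and $G_{N,n}$, the leaves stand for independent uniform elements of $[N]$. Their factors $\sigma_j\hat\sigma_j$ are therefore independent with mean $r$. So, on a neighbourhood that is a tree, \eqref{eq:vote} gives exactly votes of quality $r$, with $\tau_o=\sigma_i$. This holds whatever the method that produced $\hat\sigma$.

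\begin{lemma}\label{lem:local}
Fix $\ell$ and $k$, and let $N/n\to\eps\in[0,1)$.
\begin{enumerate}
\item[(i)] The balls of radius $\ell$ in $G_{N,n}$ around $k$ independent uniform elements of $[n]$ are disjoint with probability tending to one. They converge in law to the first $\ell$ generations of $k$ independent copies of $\cT_\eps$.
\item[(ii)] Let $\eps>0$. Every moment of the size of a ball of radius $\ell$ is bounded, uniformly in $n$ and in the centre. If $f_i\in[-1,1]$ depends only on the ball around $i$, with its variables $\sigma,Y,\hat\sigma$, and on a coin of its own, then $\Var(\sum_if_i\mid\mathrm{past})\le Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Explore the balls breadth first. At a vertex $i\sim xn$ that is not an exit, the unexplored edges owned by $i$ have asymptotically uniform endpoints. Each unexplored edge owned by $j>i$ points to $i$ independently, with probability $(1+o(1))/j$, which yields the Poisson process. The first $\ell$ generations of $\cT$ are finite and have positive positions. Hence the probability of meeting a vertex twice tends to zero, and (i) follows.

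At any stage of the exploration, an unexplored edge points to the current vertex with probability at most $1/N$, since no endpoint in $[N]$ has been excluded. A ball is thus dominated by a Galton--Watson tree with offspring $2+\mathrm{Bin}(2n,1/N)$, which gives the moment bounds. Resampling the sign, the coin and the two edges of a vertex $i>N$ changes $f_j$ only if $j$ is within distance $\ell+1$ of $i$, before or after resampling. The Efron--Stein inequality gives the variance bound.
\end{proof}

\section{Clustering in time-labelled BCMRT}\label{sec:cluster}

A guess of the types defines $\hat\sigma\in\{-1,0,1\}^n$, where $\hat\sigma_i=0$ if both nodes of pair $i$ get the same type. Its overlap is $|n^{-1}\sum_i\sigma_i\hat\sigma_i|$. Writing $|v|$ for the generation of a particle, define
\[
M_\ell=\E\big[\tau_o\mid\cT,(\tau_v)_{|v|=\ell}\big],\qquad \Psi(q)=\lim_{\ell\to\infty}\E|M_\ell| .
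\]
By the Markov property, the sequence $\E|M_\ell|$ is nonincreasing. Its terms are continuous in $q$, so $\Psi$ is upper semicontinuous.

\begin{theorem}\label{thm:cluster}
In the time-labelled setting, the following holds.
\begin{enumerate}
\item[(i)] For every $q$, every estimator and every $\eta>0$, we have $\P_q(\ov>\Psi(q)+\eta)\to0$.
\item[(ii)] We have $\Psi(q)>0$ if and only if $q<q_c$.
\item[(iii)] For every $\eta>0$, there is a randomized algorithm that uses $O(n)$ arithmetic operations and satisfies $\P_q(\ov\ge\Psi(q)-\eta)\to1$ for every $q\in[0,1/2]$.
\end{enumerate}
\end{theorem}

The algorithm has two stages. The first obtains some positive overlap on the oldest pairs.

\begin{proposition}\label{prop:weak}
For every $\theta_0>\theta_c$, there are $r_0>0$ and a linear-time algorithm with output in $\{\pm1\}^n$ such that $\P(\ov\ge r_0)\to1$, uniformly in $\theta\in[\theta_0,1]$.
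\end{proposition}

The second stage rests on the fact that any positive overlap on sufficiently old pairs is enough to classify the others optimally.

\begin{proposition}\label{prop:boost}
Let $\theta>\theta_c$, $r\in(0,1]$ and $\eta>0$. There are $\eps\in(0,1)$ and $\ell$ with the following property. The posterior mean $M$ of $\tau_o$, given the first $\ell$ generations of $\cT_\eps$ and votes of quality $r$ at their exits, satisfies $\E|M|\ge\Psi(q)-\eta$.
\end{proposition}

We first deduce the theorem. Take two conditionally independent symmetric observations of a uniform sign, whose posterior means have absolute values $a\ge b$. By Bayes' rule, the absolute posterior mean given both is
\begin{equation}\label{eq:bayes}
\frac{a\pm b}{1\pm ab}\qquad\text{with probability}\qquad\frac{1\pm ab}2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
(i) For independent uniform vertices $I_1,\dots,I_{2k}$, any estimator satisfies
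\[
\E[\ov^{2k}]\le\E\big|\E[\sigma_{I_1}\cdots\sigma_{I_{2k}}\mid U,Y,I]\big| .
\]
The right side can only increase if we reveal $\sigma_v$ for all $v$ at distance at least $\ell$ from every $I_j$. When the balls of radius $\ell$ are disjoint trees, the posterior then factorizes over them. In each ball, multiplying $\sigma_v$ by the signs $Y_e$ on the path to the centre gives the process $\tau$. By Lemma~\ref{lem:local} with $N=0$, we get $\limsup\E[\ov^{2k}]\le(\E|M_\ell|)^{2k}$. Let $\ell\to\infty$, apply Markov's inequality, and let $k\to\infty$.

(ii) If $q<q_c$, then $\Psi(q)>0$ by (i) and Proposition~\ref{prop:weak}. For the converse, the second moment of~\eqref{eq:bayes} is at most $a^2+b^2$. Induction over the tree then gives, as in~\cite{EKPS},
\[
\E[M_\ell^2]\le\theta^{2\ell}\,\E\,\#\{v:|v|=\ell\}.
\]
By Lemmas~\ref{lem:paths}(i) and~\ref{lem:local}(i) and Fatou's lemma, $\sum_\ell p_c^\ell\,\E\,\#\{v:|v|=\ell\}\le5$. Hence $\Psi(q)=0$ when $\theta^2\le p_c$.

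(iii) We first build an algorithm tuned to a given $\theta>\theta_c$, and analyse it when the true parameter is a nearby value $\theta'$. Choose $\theta_0\in(\theta_c,\theta)$ with $\theta_0\ge\theta/2$, and assume $\theta'\ge\theta_0$. Take $r_0$ from Proposition~\ref{prop:weak}, put $r=r_0/3$, and take $\eps,\ell$ from Proposition~\ref{prop:boost}. Let $N=\lfloor\eps n\rfloor$ and $N'=N-\lfloor\sqrt n\rfloor$.

Apply Proposition~\ref{prop:weak} to the first $N'$ pairs, and let $\rho$ be the resulting signed overlap. For each $i\in(N',N]$, multiply the quantities $Y_e\hat\sigma_{U_e}\ind_{\{U_e\le N'\}}$ over the two edges $e$ of $i$. Given the past, these products are independent with mean $(\theta'\rho)^2+o(1)$. Their average therefore gives a consistent estimate $\hat h$ of $\theta'|\rho|$, and $\theta'|\rho|\ge\frac32\theta r$ with probability tending to one. Multiply each $\hat\sigma_j$ by an independent sign of mean $\min(1,\theta r/\hat h)$, and extend $\hat\sigma$ arbitrarily to $[N]$. The overlap on $[N]$ now tends to $\theta r/\theta'$ in probability.

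Keep these guesses on $[N]$. Run $\ell$ rounds of belief propagation on $G_{N,n}$, with parameters $\theta$ and $r$, and give each $i>N$ the sign of its belief, breaking ties by a coin. This takes $O(\ell n)$ operations. When the ball around $i$ is a tree, the belief is the function $M$ of Proposition~\ref{prop:boost}, evaluated at the votes~\eqref{eq:vote}. (This function is odd in the votes and does not involve the positions.) By Lemma~\ref{lem:local}, the overlap converges in probability to a continuous function of $\theta'$, whose value at $\theta$ is $\E|M|\ge\Psi(q)-\eta$.

By upper semicontinuity, this algorithm is within $2\eta$ of $\Psi$ on a neighbourhood of $\theta$. For the same reason, any output is within $2\eta$ of $\Psi$ on a neighbourhood of $[0,\theta_c]$. Cover $[0,1]$ by finitely many such neighbourhoods, and let $2\lambda$ be a Lebesgue number of the cover. The consistent estimator of~\cite[Theorem~3]{BV}, which counts the pairs with a common parent, gives $\hat\theta$ in linear time. Use the algorithm of a neighbourhood containing all parameters within distance $\lambda$ of $\hat\theta$. There are finitely many algorithms, so a union bound concludes the proof, with $3\eta$ in place of $\eta$.
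\end{proof}

\subsection{Amplifying the overlap}
The threshold enters the first stage through the following lemma. Let $K_\ell$ be the number of exits in generation $\ell$ of $\cT_\eps$.

\begin{lemma}\label{lem:growth}
For every $\kappa\in(p_c,1/2)$, there are $\eps\in(0,1)$ and $c>0$ such that $\E\sqrt{K_\ell}\ge c\,\kappa^{-\ell/2}$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Since $\kappa>p_c$, we may define $\omega=\sqrt{2\kappa(1-\kappa)-1/4}>0$. Let $v(t)=e^{t/2}\sin(\omega t)$ and $u=v'/(2\kappa)-v$. Then
\[
v'=2\kappa(u+v),\qquad u'=u-\kappa(2u+v).
\]
As $u(0)>0>u(\pi/\omega)$, the function $u$ has a first zero $T\in(0,\pi/\omega)$. Put $\eps=e^{-T}$, and $f(e^{-t},d)=d\,u(t)+v(t)$ for $0\le t\le T$. This function is continuous and strictly positive. Integrating the two equations, with $v(0)=u(T)=0$, gives
\[
\frac dx\int_\eps^xf(y,2)\,dy+2\int_x^1f(y,1)\,\frac{dy}y=\frac{f(x,d)}\kappa .
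\]
The left side is the expected sum of $f$ over the children that are not exits. Hence the number $Z_\ell$ of particles of generation $\ell$ that are not exits satisfies $c\kappa^{-\ell}\le\E Z_\ell\le C\kappa^{-\ell}$, from any initial state with $x>\eps$. The offspring numbers have bounded second moments. Splitting pairs of particles at their last common ancestor, we obtain
\[
\E Z_\ell^2\le C\sum_{j\le\ell}\kappa^{-j}\kappa^{-2(\ell-j)}\le C\kappa^{-2\ell}.
\]
Finally, $K_\ell\le2Z_{\ell-1}$ and $\E K_\ell\ge\eps\,\E Z_{\ell-1}$, and H\"older's inequality gives $\E\sqrt{K_\ell}\ge(\E K_\ell)^{3/2}(\E K_\ell^2)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Apply Lemma~\ref{lem:growth} with some $\kappa<\theta_0^2$, and fix $\ell\ge1$ such that $\theta_0^\ell\,\E\sqrt{K_\ell/3}\ge5$. Let $J$ be the largest integer with $\eps^Jn\ge\log n$, and let $N_k=\lfloor\eps^{J-k}n\rfloor$ for $0\le k\le J$.

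Start with fair coins on $[N_0]$. Given an estimate on $[N_k]$, define one on $[N_{k+1}]$ as follows. Each $i>N_k$ takes the majority of the votes~\eqref{eq:vote} over the non-backtracking walks of length $\ell$ from $i$ to an exit of $G_{N_k,N_{k+1}}$, with ties broken by a coin. Each $i\le N_k$ takes a fresh coin. The sums of votes are computed by $\ell$ rounds of message passing, so the total cost is $O(\sum_kN_k)=O(n)$.

Let $\rho_k$ be the signed overlap on $[N_k]$. By Section~\ref{sec:graph}, there is an odd function $F_k$ such that
\begin{equation}\label{eq:step}
\E[\rho_{k+1}\mid\mathrm{past}]=F_k(\rho_k),\qquad\Var(\rho_{k+1}\mid\mathrm{past})\le C/N_k .
\end{equation}
Let $F(r)$ be the correlation between $\tau_o$ and the majority of votes of quality $r$ at the $K_\ell$ exits of generation $\ell$ of $\cT_\eps$. By Lemma~\ref{lem:local}, $\max_k|F_k(r)-F(r)|\to0$ for each $(\theta,r)$. Given a ball with $D$ edges, the correlation is the expectation of a bounded function of at most $2D$ independent signs of mean $\theta$ or $r$. Its derivatives of order at most two in $(\theta,r)$ are thus $O(D^2)$. By the moment bounds, the convergence to $F$ holds in $C^1([\theta_0,1]\times[0,1])$.

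We need two properties of $F$. First, given the tree and $\tau_o=1$, the density of the votes $(z_v)$ with respect to the uniform law is $1+r\theta^\ell\sum_vz_v+O(r^2)$. A sum of $K$ uniform signs has expected absolute value at least $\sqrt{K/3}$. Hence
\[
F'(0)\ge\theta^\ell\,\E\sqrt{K_\ell/3}\ge5 .
\]
Second, $F(r)>0$ for $r>0$. Indeed, multiplying by a sign of mean $\lambda$ amounts to copying with probability $\lambda$ and drawing a fresh uniform sign otherwise. In this representation the votes are nondecreasing in $\tau_o$. With positive probability there is at least one vote, and all of them are copies of $\tau_o$.

By compactness, there is therefore $r_0>0$ such that, for $n$ large and all $k$,
\begin{equation}\label{eq:gain}
\min\big(F(r),F_k(r)\big)\ge3\min(r,r_0)\qquad\text{for }r\in[0,1],\ \theta\in[\theta_0,1].
\end{equation}
By~\eqref{eq:step} and Chebyshev's inequality, if $|\rho_k|\ge a$ and $a\le r_0$, then $|\rho_{k+1}|\ge2a$ except with conditional probability $C/(N_ka^2)$.

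It remains to start the amplification. Fix $A>0$. The sum $N_k\rho_k$ contains $N_{k-1}$ fair coins, independent of its other terms. By the central limit theorem, $|\rho_k|\ge A/\sqrt{N_k}$ has conditional probability at least $c(A)>0$ in every round. The first round $k_*$ in which this happens is thus bounded in probability. Put $a_j=\min(2^jA/\sqrt{N_{k_*}},r_0)$. The probability that $|\rho_{k_*+j}|<a_j$ for some $j$ is at most
\[
\sum_{j\ge0}\frac C{4^jA^2}+\sum_{k}\frac C{r_0^2N_k}\le\frac C{A^2}+o(1).
\]
Since $N_0=O(\log n)$, the sequence $a_j$ reaches $r_0$ after $O(\log\log n)$ rounds, whereas $J$ is of order $\log n$. Letting $A\to\infty$ proves the claim.
\end{proof}

\subsection{Reaching the optimal overlap}
Let $\Pi_0=\{o\}$. Let $\Pi_k$ be the set of particles of $\cT$ at which a path from the root makes its $k$-th step to an older child. The set of particles reached from position $x$ by steps to younger children has mean size $x^{-2}$. Hence the part of $\cT$ up to $\Pi_k$ is finite.

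\begin{lemma}\label{lem:robust}
Let $\delta\in(0,1]$, and let $M_k^\delta$ be the posterior mean of $\tau_o$ given $\cT$ and votes of quality $\delta$ on $\Pi_k$. Then $\liminf_k\E|M_k^\delta|\ge\Psi(q)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
We may assume that $\Psi=\Psi(q)>0$. For a symmetric observation $W$ of a uniform sign, with posterior mean $m$, let $h_W(t)=\E(|m|-t)_+$. The best guess based on $W$ is a vote of quality $h_W(0)$. Write $W\succeq W'$ if $h_W\ge h_{W'}$ on $[0,1]$. This is the convex order of the posterior means, so by Blackwell's theorem~\cite{Bl} it holds if and only if $W'$ can be simulated from $W$.

Let $W*W'$ denote two conditionally independent observations. Let $\lambda W$ denote $W$ applied after multiplying the input by an independent sign of mean $\lambda$; its posterior mean is $\lambda m$. Both operations preserve $\succeq$. The stringy tree lemma of~\cite{EKPS} states that
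\begin{equation}\label{eq:stringy}
(\lambda W)*(\lambda W')\succeq\lambda(W*W').
\end{equation}
To check it, condition on $a\ge b$ in~\eqref{eq:bayes}. Both absolute posterior means have expectation $\lambda a$, and the two values $\lambda(a\pm b)/(1\pm\lambda^2ab)$ on the left enclose the two values $\lambda(a\pm b)/(1\pm ab)$ on the right.

Start the branching process from a root uniform on $(0,x]$, with $d=2$. Let $W_k(x)$ be the observation of the tree and of votes of quality $\delta$ on $\Pi_k$, and let $V_k(x)$ be the same with quality $1$. Since $\Pi_k$ separates the root from all late generations, scale invariance gives $h_{V_k(x)}(0)\ge\Psi$.

Let $\mathcal Y$ be the set of particles, with their positions, reached from the root by steps to younger children. Given $\mathcal Y$, the observation $W_{k+1}(x)$ is built from the observations $W_k(y)$, for $y$ a position in $\mathcal Y$, by the operations $*$ and $W\mapsto\theta W$. The same holds for $V$. Hence, by~\eqref{eq:stringy},
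\begin{equation}\label{eq:persist}
W_k(y)\succeq\lambda V_k(y)\text{ for all }y\quad\Longrightarrow\quad W_{k+1}(x)\succeq\lambda V_{k+1}(x)\text{ given }\mathcal Y,\text{ for all }x .
\end{equation}
As $W_0=\delta V_0$, the hypothesis holds with $\lambda=\delta$ for every $k$. In particular $h_{W_k(y)}(0)\ge\delta\Psi$ for all $k$ and $y$.

Fix $\eta>0$. Choose $D$ such that the majority of $D$ independent votes of quality $\theta^2\delta\Psi$ has quality at least $1-\eta$. The root has at least $D$ younger children with probability at least $\alpha=\frac12\P(\mathrm{Poi}(2\log2)\ge D)$, whatever $x$. Each of them has an older child, and so provides a vote for $\tau_o$ of quality at least $\theta^2\delta\Psi$.

Suppose that the hypothesis of~\eqref{eq:persist} holds with $\lambda\le1-3\eta$, and let $t\le\lambda+\eta$. Given $\mathcal Y$, on the event just described,
\[
h_{W_{k+1}(x)}(t)-h_{\lambda V_{k+1}(x)}(t)\ge1-\eta-t-(\lambda-t)_+\ge\eta .
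\]
Outside this event the difference is nonnegative. Averaging over $\mathcal Y$, we obtain
\[
h_{W_{k+1}(x)}(t)\ge h_{\lambda V_{k+1}(x)}(t)+\alpha\eta\ge h_{(\lambda+\alpha\eta)V_{k+1}(x)}(t).
\]
For $t>\lambda+\eta$ the last term vanishes. So $\lambda$ improves by $\alpha\eta$ at each step until it exceeds $1-3\eta$. It follows that $h_{W_k(1)}(0)\ge(1-3\eta)\Psi$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
Let $\eps_0$, $F$ and $r_0$ be the ratio $\eps$, the function and the constant from the proof of Proposition~\ref{prop:weak}, with $\theta_0=\theta$. Votes can be degraded, so we may assume that $r\le r_0$. Let $\eps=\eps_0^j$, where $j$ is chosen below, and observe all of $\cT_\eps$ with votes of quality $r$ at its exits.

We claim that, for $0\le i\le j$, a particle with $d=2$ and position uniform on $(0,\eps_0^i]$ gets from its subtree a vote of quality at least $r$. For $i=j$, the particle is an exit. For $i<j$, discard its descendants above $\eps_0^i$, and stop at those in $(0,\eps_0^{i+1}]$. This gives a rescaled copy of $\cT_{\eps_0}$. Its exits have independent uniform positions in $(0,\eps_0^{i+1}]$ and independent subtrees. By downward induction, they carry votes of quality $r$, after degrading if necessary. Their majority has quality $F(r)\ge r$ by~\eqref{eq:gain}, which proves the claim.

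For a particle at a given position in $(\eps_0^{i+1},\eps_0^i]$, the first older child falls in $(0,\eps_0^{i+1}]$ with probability at least $\eps_0$. Hence every particle above $\eps$ gets from its subtree a vote of quality at least $\delta=\eps_0\theta r$. This value does not depend on $j$.

By Lemma~\ref{lem:robust}, choose $k$ with $\E|M_k^\delta|\ge\Psi(q)-\eta/3$. Then choose $j$ so that, with probability at least $1-\eta/3$, all particles up to and including $\Pi_k$ lie above $\eps$. The best guess of $\tau_o$ from $\cT_\eps$ and its votes then has quality at least $\Psi(q)-2\eta/3$. By martingale convergence, finitely many generations suffice for $\Psi(q)-\eta$.
\end{proof}

\section{Inference and testing in time-labelled BCMRT}\label{sec:test}

\subsection{Inference}
Below the threshold, a rough clustering makes every edge informative about $q$.

\begin{theorem}\label{thm:estim}
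For every $q_0<q_c$, there is a linear-time estimator $\hat q_n$ such that $\sqrt n\,(\hat q_n-q)$ is bounded in probability, uniformly in $q\in[0,q_0]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:estim}]
Apply Proposition~\ref{prop:weak} to the first $N=\lfloor n/2\rfloor$ pairs, and let $r$ be the signed overlap. Put $s_e=Y_e\hat\sigma_{U_e}\ind_{\{U_e\le N\}}$ and
\[
A_1=\sum_{i>N}s_{(i,+)}s_{(i,-)},\qquad A_2=\sum_{i>j>N}\ind_{\{U_{(i,-)}=j\}}\,s_{(i,+)}Y_{(i,-)}s_{(j,+)} .
\]
Given the past, their means are $\alpha_1\theta^2r^2$ and $\alpha_2\theta^3r^2$, where
\[
\alpha_1=\sum_{i>N}\frac{N^2}{(i-1)^2},\qquad\alpha_2=\sum_{i>j>N}\frac{N^2}{(i-1)^2(j-1)}
\]
are of order $n$. Their conditional variances are $O(n)$ by Lemma~\ref{lem:local}. Since $|r|\ge r_0$ with probability tending to one, $\alpha_1A_2/(\alpha_2A_1)$ estimates $\theta$ with an error of order $n^{-1/2}$.
\end{proof}

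\subsection{Testing}

\begin{theorem}\label{thm:test}
In the time-labelled setting, let $q_n\to q$ in $[0,1/2]$, and let $\delta_n(q)$ be given by~\eqref{eq:rates}.
\begin{enumerate}
\item[(i)] If $|q_n-q|\gg\delta_n(q)$, then $\bR^\star_{q_n,q}\to0$.
\item[(ii)] If $|q_n-q|\ll\delta_n(q)$, then $\bR^\star_{q_n,q}\to1/2$.
\item[(iii)] If $(1-2q_n)^2\sqrt{\log n}\to t\in[0,\infty)$, then $\bR^\star_{q_n,1/2}\to\Phi(-t/2)$, where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

For a set of edges $\gamma$, write $Y_\gamma=\prod_{e\in\gamma}Y_e$. If $\gamma$ is a cycle of $G_n$, then $Y_\gamma=\prod_{e\in\gamma}\xi_e$ by~\eqref{eq:sync}. We use two lemmas, proved at the end of the section.

\begin{lemma}\label{lem:info}
Let $\theta_j=1-2q_j$ and $0\le\theta_1\le\theta_0<\vartheta\le1$. Then
\[
\dtv(q_0,q_1)^2\le\frac{(\theta_0-\theta_1)^2}{\vartheta^2-\theta_0^2}\sum_\gamma|\gamma|\,w_{\vartheta^2}(\gamma),
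\]
where the sum is over the cycles in $[n]$.
\end{lemma}

Let $n_0=\lfloor\sqrt n\rfloor$. Let $\mathcal C$ be the set of potential cycles in $(n_0,n]$ whose length is at most $\log^3n$ and whose largest vertex exceeds $n^{3/4}$. Put $\Lambda(p)=\sum_{\gamma\in\mathcal C}w_p(\gamma)$.

\begin{lemma}\label{lem:Lambda}
Uniformly in $p\in[p_c/2,p_c]$, we have $\Lambda(p)=\frac1{16}\big(1-4p-b(p)\big)\log n+O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
\emph{The case $q=0$.} If $nq_n\to0$, then all $\xi_e$ equal $1$ with probability tending to one, which gives (ii). For (i), look for a cycle with $Y_\gamma=-1$. There is none under $q=0$. Since $G_{i-1}$ is connected, under $q_n$ the two edges of $i$ close such a cycle with conditional probability at least $2q_n(1-q_n)$, for every $i\ge2$.

\smallskip
\emph{The case $0<q<q_c$.} Theorem~\ref{thm:estim} gives (i). The relative entropy between the two laws of $(\xi_e)$ is $O(n(q_n-q)^2)$, which gives (ii).

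\smallskip
\emph{The case $q_c<q<1/2$.} Statement (i) is contained in~\cite[Theorem~4(i)]{BV}. For (ii), apply Lemma~\ref{lem:info} with a fixed $\vartheta\in(\theta,\theta_c)$. As $k(\vartheta^2/p_c)^k$ is bounded in $k$, the sum is $O(\log n)$ by Lemma~\ref{lem:paths}(ii).

\smallskip
\emph{The case $q=q_c$.} For (ii), take $\vartheta^2=p_c(1+a_n/2)$. By convexity,
\[
\tfrac12a_nk(1+a_n/2)^{k-1}\le(1+a_n)^k-1 .
\]
By Lemma~\ref{lem:paths}(iv), the sum in Lemma~\ref{lem:info} is then $O(1/a_n)$. Therefore $\dtv^2=O((q_n-q)^2/a_n^2)\to0$.

For (i), note that multiplying the $Y_e$ by independent signs scales both values of $\theta$ by the same factor. It is thus enough to distinguish $\theta_0=\theta_c$ from $\theta_1=(1-\delta)\theta_c$, when $\delta\to0$ and $\delta\log^2n\to\infty$. Consider
\[
S=\sum_{\gamma\in\mathcal C}\big(\theta_0^{|\gamma|}-\theta_1^{|\gamma|}\big)Y_\gamma\ind_{\{\gamma\subset G_n\}} .
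\]
There is $\beta>0$ such that $b(p_c(1-u))\sim\beta\sqrt u$ as $u\downarrow0$. By Lemma~\ref{lem:Lambda}, the two means of $S$ differ by
\[
\Delta=\Lambda(\theta_0^2)-2\Lambda(\theta_0\theta_1)+\Lambda(\theta_1^2)=\frac{(2-\sqrt2)\beta+o(1)}{16}\sqrt\delta\,\log n+O(1)\longrightarrow\infty .
\]

Under either hypothesis, the diagonal terms of $\Var(S)$ add up to at most $\Delta$. Cycles that use disjoint sets of edges give independent terms. Cycles that prescribe different endpoints for some edge have nonpositive covariance. Any other two distinct cycles $\gamma,\gamma'$ have covariance at most
\[
\theta_c^{|\gamma|+|\gamma'|+|\gamma\triangle\gamma'|}\,\P(\gamma\cup\gamma'\subset G_n)=w_{p_c}(\gamma\cup\gamma').
\]
Their common edges form $s\ge1$ vertex-disjoint paths. The $2s$ ends of these paths cut $\gamma$ into $2s$ paths, and $\gamma'\setminus\gamma$ consists of $s$ further paths that match the ends in pairs. Each of the $2s$ vertices is an end of three of these $3s$ paths. Given the ends in their order along $\gamma$, there are two choices for the common paths and at most $(2s)^s$ matchings. By Lemma~\ref{lem:paths}(iii), these covariances add up to at most
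\[
\sum_{1\le s\le\log^3n}2(2s)^s(C\log n)^{3s}\Big(\sum_{i>n_0}i^{-3/2}\Big)^{2s}=o(1).
\]
Thus $\Var(S)\le\Delta+o(1)=o(\Delta^2)$, and Chebyshev's inequality gives (i).

\smallskip
\emph{The case $q=1/2$.} Statement (i) is again in~\cite[Theorem~4(i)]{BV}, and (ii) is (iii) with $t=0$. Let $\theta=1-2q_n$ and $p=\theta^2$. Under $\P_{1/2}$, the $Y_e$ are independent uniform signs given $G_n$. Averaging $\prod_e(1+\theta Y_e\sigma_i\sigma_{U_e})$ over $\sigma$ shows that the likelihood ratio is $L=\sum_\gamma\theta^{|\gamma|}Y_\gamma$, where the sum is over the edge sets of $G_n$ with all degrees even. Let $L'$ be the part of this sum over unions of double edges.

An edge set with even degrees is a union of edge-disjoint cycles, and the double edges have total weight $p^2\sum_{N<n}1/N$. By orthogonality and Lemma~\ref{lem:paths}(ii),
\[
\prod_{N<n}\Big(1+\frac{p^2}N\Big)=\E_{1/2}[L'^2]\le\E_{1/2}[L^2]\le\exp\Big(p^2\sum_{N<n}\frac1N+Cp^3\log n\Big).
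\]
Both ends tend to $e^{t^2}$. Hence $\E_{1/2}[(L-L')^2]=\E_{1/2}[L^2]-\E_{1/2}[L'^2]\to0$. Now $L'$ is the product of $1+pY_\gamma$ over the double edges, whose number is $(1+o(1))\log n$ in probability. By the central limit theorem, $\log L'$ converges in law to $\mathcal N(-t^2/2,t^2)$. Since $L$ is bounded in $L^2$, we conclude that $\dtv=\frac12\E_{1/2}|L-1|\to2\Phi(t/2)-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Let $J$ be a fair bit that selects the hypothesis, and condition on $G_n$. Given $J$, let the $\zeta_e$ be independent signs of mean $\theta_J/\vartheta$, and put $X_e=\sigma_i\sigma_{U_e}\zeta_e$. Then $Y$ is obtained by multiplying the $X_e$ by independent signs of mean $\vartheta$. Let $X'$ be obtained instead by keeping each $X_e$ independently with probability $\vartheta^2$, and erasing it otherwise. The second channel is less noisy than the first, which means that $I(J;Y)\le I(J;X')$ for every law of $(J,X)$; see~\cite[Section~6]{PW1} and~\cite[Section~4]{PW2}.

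Flipping $\zeta_e$ on a bridge of the kept graph has the same effect as flipping the $\sigma_i$ on one side of it. So the law of $X'$ depends on $\zeta$ only through the edges that lie on kept cycles. The expected number of such edges is at most $\sum_\gamma|\gamma|w_{\vartheta^2}(\gamma)$. The $\zeta_e$ are independent given $J$, so their mutual information with $J$ is subadditive. Bounding relative entropy by $\chi^2$-divergence gives
\[
I(J;\zeta_e)\le\frac{(\theta_0-\theta_1)^2}{4(\vartheta^2-\theta_0^2)} .
\]
Finally, Pinsker's inequality gives $\dtv^2\le2I(J;U,Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
By Lemma~\ref{lem:paths}(iv), dropping the restriction on the length changes $\Lambda(p)$ by $o(1)$. Let $N\widetilde\chi_N$ be the total weight of the paths in $(n_0,N]$. As in Lemma~\ref{lem:paths}(ii),
\[
\Lambda(p)=p^2\sum_{\lfloor n^{3/4}\rfloor\le N<n}\widetilde\chi_N/N+o(1).
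\]
It therefore suffices to show that $d_N=\chi(p)-\widetilde\chi_N\ge0$ is $O(1/\log n)$ in this range.

The paths through $i$ have weight at most $X_N(i)^2$. So, for $\widetilde\chi$, the overcount in~\eqref{eq:riccati} is at most $N^{-2}\sum_{i>n_0}X_N(i)^4\le C/n_0$. Since $R_p(\chi(p)-d)\ge2p^2d^2$ for $d\ge0$, we get
\[
d_{N+1}\le d_N-\frac{2p^2d_N^2-C/n_0}{N+1}\qquad(N\ge n_0).
\]
While $d_N>1/\log n$, this gives $1/d_{N+1}\ge1/d_N+p^2/(N+1)$. Hence $d_N\le C/\log n$ for some $N\le n^{3/4}$. Afterwards, $d_N$ increases by at most $C\log n/n_0$ in total.
\end{proof}

\section{Testing and clustering in unlabelled BCMRT}\label{sec:unlab}

\begin{theorem}\label{thm:unlab}
In the unlabelled setting, rooted or unrooted, let $q_0,q_1\in(0,1/2]$.
\begin{enumerate}
\item[(i)] For every sequence of observable events $A_n$, we have $\P_{q_0}(A_n)\to0$ if and only if $\P_{q_1}(A_n)\to0$. In particular, $\inf_n\bR^\star_{q_0,q_1}>0$, and no estimator is consistent at two distinct positive values of $q$.
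\item[(ii)] Under $\P_{q_0}$, the overlap of any guess of the types tends to zero in probability.
\end{enumerate}
\end{theorem}

It is enough to treat the rooted case, and to compare a fixed $q\in(0,1/2]$ with $1/2$. We reveal a coarse version of the time labels, which makes the likelihood tractable, and show that the late part of the tree still says almost nothing about $q$.

\subsection{Blocks}
Let $p=\theta^2<1$, and fix an integer $m\ge16/(1-p)$. Let $k_0$ be a large integer, and let $K=\lfloor n^{1/m}\rfloor>k_0$. Put $N_k=k^m$ for $k_0\le k<K$, and $N_K=n$. Constants depend only on $q$, unless indicated otherwise.

\emph{Block} $k$ consists of the nodes with labels in $(N_k,N_{k+1}]$. It contains $B_k\le CN_k/k$ pairs. The \emph{coarse tree} keeps the names $(i,\pm)$ of the first $N_{k_0}$ pairs. Within each block, it replaces labels and names by a uniformly random numbering of the nodes. Let $t_k$ be the coarse tree at time $N_k$. The rooted unlabelled tree is a function of $t_K$.

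A block is \emph{good} if the subgraph $\Gamma$ that it induces in $G_n$ has no cycle, and no component with more than $m+2$ vertices. Counting cycles and trees on $m+3$ vertices, this fails with probability at most
\[
\sum_{j\ge2}(2B_k/N_k)^j+CB_k(B_k/N_k)^{m+2}\le Ck^{-2}.
\]
Let $Q$ be the law of the process with parameter $1/2$, conditioned on all blocks being good. Let $P$ be the law, under the same conditioning, of the process that uses the parameter $1/2$ up to time $N_{k_0}$ and $q$ afterwards. Only finitely many $\xi_e$ are affected by this change of parameter, and $q>0$. Hence
\begin{equation}\label{eq:hybrid}
c(k_0)\,P\le\P_q(\,\cdot\,\cap\{\text{all blocks are good}\})\le C(k_0)\,P .
\end{equation}

Consider block $k$ under $P$. Let $\cF$ be the forest that it induces in the coarse tree, with edges directed towards parents. Its components, which we call \emph{bushes}, have bounded size. The top node of each bush has a parent older than the block. The \emph{pattern} of a bush consists of the types of its nodes and of this parent. Let $\nu$ be the law of all the patterns given $\cF$. Let $\beta$ be the law under which the patterns are independent, each outside parent has a uniform type, and each node copies the type of its parent with probability $1-q$.

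Let $M_s$ be the number of bushes of rooted shape $s$, each identified with a fixed copy of $s$. Let $M_{s,\pi}$ be the number of those with pattern $\pi$, and let $\beta_s(\pi)\ge c$ be the probability of this pattern under $\beta$. For $M_s>0$, set
\[
Z_{s,\pi}=\big(M_{s,\pi}-M_s\beta_s(\pi)\big)/\sqrt{M_s}.
\]
The block is \emph{typical} if $|Z_{s,\pi}|\le\log k$ for all $s,\pi$. Let $M=\sum_sM_s$, and let $\tau\in\{\pm1\}^M$ list the types of the outside parents. Define
\[
\varphi_k=\frac{d\nu}{d\beta}\,\ind_{\{\text{typical}\}},\qquad g(\tau)=\E_\beta[\varphi_k\mid\tau]=\sum_{S\subset[M]}\hat g(S)\prod_{i\in S}\tau_i .
\]

\begin{lemma}\label{lem:block}
The forest $\cF$ has the same law under $P$ and $Q$. Moreover, for $k$ large and every value of $\cF$,
\[
\hat g(\emptyset)=\nu(\mathrm{typical})\ge1-k^{-4},\qquad\varphi_k\le e^{C\log^2k},\qquad\sum_{|S|=j}\hat g(S)^2\le C^j\quad(j\ge1).
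\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Condition on $\Gamma$, which is acyclic. By~\eqref{eq:sync}, the signs $Y_e$ on its edges, together with one $\sigma_i$ in each component, are uniform and independent of all the $\xi_e$. The forest $\cF$ is determined by $\Gamma$, these $Y_e$ and the numbering. This gives the first claim.

Given these three objects, patterns in different components of $\Gamma$ are independent. Each single pattern has law $\beta_s$, because the type of any given node is uniform and independent of the $\xi_e$. A component contains a bounded number of bushes, so Hoeffding's lemma gives
\begin{equation}\label{eq:subg}
\E_\nu\,e^{\lambda Z_{s,\pi}}\le e^{C\lambda^2}\qquad(\lambda\in\mathbb R).
\end{equation}
The number of pairs $(s,\pi)$ is bounded, and the bound on $\nu(\mathrm{typical})$ follows.

Because the numbering is uniform, $\nu$ is invariant under permutations of bushes of the same shape. So is $\beta$. Thus $d\nu/d\beta$ is the ratio of the probabilities of the counts $(M_{s,\pi})$ under the two laws. Under $\beta$ the counts are multinomial. By the method of types, and the bound of relative entropy by $\chi^2$-divergence, their probability is at least
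\[
\prod_s(M_s+1)^{-C}\exp\Big(-\sum_\pi Z_{s,\pi}^2/\beta_s(\pi)\Big).
\]
This is at least $e^{-C\log^2k}$ for typical counts, which bounds $\varphi_k$.

For the last bound, let $e_j^s$ be the elementary symmetric polynomial of degree $j$ in the signs $\tau_i$ of the bushes of shape $s$, and put $Z_s=e_1^s/\sqrt{M_s}$. The variable $Z_s$ is a signed sum of the $Z_{s,\pi}$, so it also satisfies~\eqref{eq:subg}. For complex $z$, the product of $1+z\tau_i$ over these bushes has modulus at most $\exp(|z||e_1^s|+M_s|z|^2/2)$. For $1\le j\le M_s$, Cauchy's estimate on the circle $|z|=\sqrt{j/M_s}$ gives
\[
|e_j^s|\le(M_s/j)^{j/2}e^{\sqrt j|Z_s|+j/2}\le\binom{M_s}j^{1/2}e^{\sqrt j|Z_s|+j/2}.
\]
If $S$ contains $j_s$ bushes of each shape $s$, then by permutation invariance
\[
\hat g(S)=\E_\nu\Big[\ind_{\{\text{typical}\}}\prod_se_{j_s}^s\Big/\binom{M_s}{j_s}\Big].
\]
There are $\prod_s\binom{M_s}{j_s}$ such sets. With $j=\sum_sj_s\ge1$, the sum of $\hat g(S)^2$ over them is at most
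\[
e^j\Big(\E_\nu\exp\sum_s\sqrt{j_s}\,|Z_s|\Big)^2\le C^j,
\]
by H\"older's inequality and~\eqref{eq:subg}. Finally, there are at most $C^j$ choices of $(j_s)$.
\end{proof}

\subsection{The likelihood}
Given a coarse tree $t$, let $\sB_t$ be the following law of the types $x=(x_v)$. The first $N_{k_0}$ pairs are independently $(+1,-1)$ or $(-1,+1)$, with equal probability. Every later node copies the type of its parent with probability $1-q$. We claim that
\begin{equation}\label{eq:lik}
P(t_k=t,\ \text{types}=x,\ \text{all blocks before $k$ are typical})=Q(t_k=t)\,\sB_t(x)\prod_{k_0\le j<k}\varphi_j .
\end{equation}
This is clear for $k=k_0$. Under $P$, given the past, block $k$ has a prescribed forest, prescribed patterns and compatible outside parents with probability $P(\cF)\,\nu(\text{patterns})\,N_k^{-M}$, since there are $N_k$ older nodes of each type. Under $Q$, the forest and the parents have probability $P(\cF)(2N_k)^{-M}$. Under $\sB_t$, the new types have conditional probability $2^M\beta(\text{patterns})$. This proves~\eqref{eq:lik} by induction.

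Let $L_k$ be the integral of $\prod_{k_0\le j<k}\varphi_j$ with respect to $\sB_{t_k}$, so that $L_{k_0}=1$. When $L_k>0$, let $\mu_k$ be the probability measure with density $L_k^{-1}\prod_{k_0\le j<k}\varphi_j$ with respect to $\sB_{t_k}$. It is carried by configurations with $N_k$ nodes of each type. For two configurations, put $R=(2N_k)^{-1}\sum_vx_vx'_v$. Finally, with $d$ the distance in the tree, define
\[
D_k=\sum_{v,v'\in t_k}p^{d(v,v')},\qquad\cE_k=\{L_k\ge e^{-k}\}\cap\{D_k\le k^{-14}N_k^2\}.
\]

\begin{lemma}\label{lem:increment}
Let $k_0$ be large.
\begin{enumerate}
\item[(i)] Under both $P$ and $Q$, the event $D_k>k^{-14}N_k^2$ has probability at most $Ck^{-2}$.
\item[(ii)] On $\cE_k$, we have $\mu_k^{\otimes2}(|R|>k^{-6})\le e^{-ck^2}$.
\item[(iii)] Under $Q$, given $t_k$ with $L_k>0$ and the forest of block $k$, the ratio $L_{k+1}/L_k$ has mean in $[1-k^{-4},1]$. On $\cE_k$, its variance is at most $Ck^{-6}$.
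\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
(i) Let $D(N)$ be the same sum at time $N$, without the conditioning. Whatever the parameter used at time $N+1$, each existing node then receives $1/N$ children on average. Hence $\E D(N+1)\le(1+2p/N)\E D(N)+4$, and by induction $\E D(N)\le CN^{1+p}$. The conditioning at most doubles this bound. Markov's inequality concludes, since $N_k^{1-p}\ge k^{16}$.

(ii) Under $\sB_{t_k}^{\otimes2}$, consider the products $z_v=x_vx'_v$. They equal a common uniform sign on each initial pair. At each later node, $z_v$ is the value at the parent times an independent sign of mean $p$. Let $a_u=\sum_vp^{d(u,v)}$, where $v$ ranges over $u$ and its descendants. Summing over the common ancestors of two nodes gives $\sum_ua_u^2\le D_k/(1-p^2)$.

Reveal the $z_u$ with parents before children. The increment of the Doob martingale of $\sum_vz_v$ is at most $2a_u$ at a later node $u$, and at most $a_u+a_{u'}$ at an initial pair $\{u,u'\}$. On $\cE_k$, Azuma's inequality gives
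\[
\sB_{t_k}^{\otimes2}(|R|>k^{-6})\le2\exp(-ck^{-12}N_k^2/D_k)\le2e^{-ck^2}.
\]
On $\cE_k$, the density of $\mu_k$ is at most $e^{Ck\log^2k}$ by Lemma~\ref{lem:block}, and (ii) follows.

(iii) If $u_1,\dots,u_M$ are the outside parents of the bushes, then
\[
L_{k+1}/L_k=\int g(x_{u_1},\dots,x_{u_M})\,\mu_k(dx).
\]
Under $Q$, the $u_i$ are independent and uniform. For balanced $x$ and $x'$, the signs $x_{u_i}$ and $x'_{u_i}$ are uniform, with correlation $R$. The mean is therefore $\hat g(\emptyset)$, and the variance is
\[
\iint\sum_{S\ne\emptyset}\hat g(S)^2R^{|S|}\,d\mu_k^{\otimes2}.
\]
By Lemma~\ref{lem:block}, the integrand is at most $Ck^{-6}$ when $|R|\le k^{-6}$, and it is always at most $\|g\|_\infty^2\le e^{C\log^2k}$. We conclude by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlab}]
On $\cE_k$, Chebyshev's inequality gives $Q(L_{k+1}/L_k<1-2k^{-2}\mid t_k)\le Ck^{-2}$. Until this happens for the first time, $L_k\ge1-C/k_0\ge e^{-k}$. Together with Lemma~\ref{lem:increment}(i), this shows that $Q(L_K<1-C/k_0)\le C/k_0$. By~\eqref{eq:lik}, every event $A$ determined by $t_K$ thus satisfies
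\[
P(A)\ge\E_Q[L_K\ind_A]\ge Q(A)-C/k_0\ge\P_{1/2}(A)-C/k_0 .
\]
If $\P_q(A_n)\to0$, then $P(A_n)\to0$ by~\eqref{eq:hybrid}, and so $\limsup\P_{1/2}(A_n)\le C/k_0$. As $k_0$ is arbitrary, $\P_{1/2}(A_n)\to0$.

For the remaining claims, let $\mathcal H$ be the event that all blocks are good and typical. By Lemma~\ref{lem:block}, $\P_q(\mathcal H^c)\le C/k_0$. In view of~\eqref{eq:hybrid}, a sequence of events has vanishing probability under $\P_q$ as soon as, for each large $k_0$, its intersection with $\mathcal H$ has vanishing probability under $P$. We also note that $(L_k)$ is a supermartingale under $Q$. Hence, by~\eqref{eq:lik},
\begin{equation}\label{eq:bad}
\E_Q[L_K\ind_{\cE_k^c}]\le\E_Q[L_k\ind_{\cE_k^c}]\le e^{-k}+P(D_k>k^{-14}N_k^2)\le Ck^{-2}.
\end{equation}

Suppose that $\P_{1/2}(A_n)\to0$, so that $Q(A_n)\to0$. Fix $k_1\ge k_0$, and let $\cE=\bigcap_{k_1\le k<K}\cE_k$. By Lemma~\ref{lem:increment}(iii),
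\[
\E_Q[L_K^2\ind_\cE]\le\E_Q[L_{k_1}^2]\prod_{k\ge k_1}(1+Ck^{-6})\le C(k_1).
\]
The Cauchy--Schwarz inequality and~\eqref{eq:bad} give
\[
P(A_n\cap\mathcal H)=\E_Q[L_K\ind_{A_n}]\le\sqrt{C(k_1)Q(A_n)}+C/k_1 .
\]
Letting $n\to\infty$ and then $k_1\to\infty$ completes the proof of (i).

For (ii), let $\hat x$ be a guess of the types based on $t_K$. By the Cauchy--Schwarz inequality,
\[
\int\Big(\frac1{2n}\sum_v\hat x_vx_v\Big)^2d\mu_K\le\bigg(\frac1{(2n)^2}\sum_{v,v'}\Big(\int x_vx_{v'}\,d\mu_K\Big)^2\bigg)^{1/2}=\Big(\iint R^2\,d\mu_K^{\otimes2}\Big)^{1/2}.
\]
On $\cE_K$, the right side is $O(K^{-6})$ by Lemma~\ref{lem:increment}(ii). By~\eqref{eq:lik} and~\eqref{eq:bad}, we obtain $\E_P[\ov^2\ind_{\mathcal H}]=O(K^{-2})$, which tends to zero.
\end{proof}

\end{document}
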